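\documentclass{llncs}
\usepackage{times}
\usepackage{latexsym,amsmath,amssymb,url}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{MaxLin2 Parameterized Above Average:\\ A Short Proof with Better Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
An instance of \textsc{MaxLin2-AA}[$k$] is a system of $m$ linear equations over $\F_2$ in $n$ variables, with positive integer weights summing to $W$. The question is whether some assignment satisfies equations of weight at least $W/2+k$. Crowston et al.\ (2011) proved that this problem has a kernel with $O(k^2\log k)$ variables and an algorithm with running time $2^{O(k\log k)}(nm)^{O(1)}$. We give a short, self-contained proof that also removes both logarithms: the kernel has at most $2k(2k-1)$ variables and the running time is $2^{O(k)}(nm)^{O(1)}$. The algorithm uses neither branching nor elimination of variables. It just tries a list of assignments that depends only on $n$, $m$ and $k$.
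\end{abstract}

\pagestyle{plain}

\section{Introduction}\label{sec:intro}

\noindent{\bf 1.1 The Problem.}
We write linear equations over $\F_2$ multiplicatively. The variables $x_1,\ldots,x_n$ take values in $\{-1,1\}$, and $x^I$ stands for $\prod_{i\in I}x_i$, where $I\subseteq[n]=\{1,\ldots,n\}$. A random assignment satisfies half of the total weight of a system on average, and the following problem asks for $k$ more.

\begin{quote}
\textsc{MaxLin2-AA}[$k$]\\ \nopagebreak
\emph{Instance:} A system $S$ of equations $x^{I_j}=b_j$, $j\in[m]$, with $\emptyset\ne I_j\subseteq[n]$ and $b_j\in\{-1,1\}$; positive integer weights $w_1,\ldots,w_m$ with sum $W$; an integer parameter $k\ge0$.\\ \nopagebreak
\emph{Question:} Does some assignment satisfy equations of total weight at least $W/2+k$?
\end{quote}

Mahajan, Raman and Sikdar \cite{MRS} asked whether this problem is fixed-parameter tractable. Special cases were settled in \cite{CGJKR,GKSY,KW}. The general case was settled by Crowston, Fellows, Gutin, Jones, Rosamond, Thomass\'e and Yeo \cite{CFG}, whose main theorem gives a kernel with $O(k^2\log k)$ variables. They deduce an algorithm with running time $2^{O(k\log k)}(nm)^{O(1)}$. The journal version \cite{CFGj} states the same bounds and the survey \cite{GY} presents the same proof. We know of no later simplification or improvement.

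\vspace{3mm}

\noindent{\bf 1.2 Main Results and Structure of the Paper.}
We prove that \textsc{MaxLin2-AA}[$k$] can be solved deterministically in time $16^k(knm)^{O(1)}$ (Theorem~\ref{thm:alg}) and has a kernel with at most $2k(2k-1)$ variables (Theorem~\ref{thm:main}). These statements strengthen Corollary~1 and Theorem~3 of \cite{CFG}, respectively.

The idea is to encode the instance as a polynomial that is positive exactly at the solutions. If there is a solution, then multiplication by a suitable nonnegative factor $1\pm x^I$ raises the constant term by at least one, and it at most doubles the number of terms. After at most $2k$ multiplications the constant term is positive. For a polynomial with few terms and a positive constant term, a short fixed list of points always contains one where the value is positive.

Section~\ref{sec:excess} contains two lemmas on products of factors $1\pm x^I$, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:r}, which is not needed for the results above, derives the other principal result of \cite{CFG}, on equations with at most $r$ variables. Section~\ref{sec:open} lists open problems.

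\vspace{3mm}

\noindent{\bf 1.3 Relation to Earlier Work.}
The proof in \cite{CFG} is built on Algorithm $\mathcal H$ of Crowston, Gutin, Jones, Kim and Ruzsa \cite{CGJKR}, which repeatedly selects an equation, substitutes it into the others and merges the results. A search tree that runs a step of $\mathcal H$ and recomputes a basis at every node solves the problem in time $n^{2k}(nm)^{O(1)}$. This is combined with a theorem quoted from \cite{CGJKR}, also proved using $\mathcal H$. The kernel then comes from distinguishing four ranges of $m$ and solving $2^{n/(2k-1)}\le n^{2k}$ for $n$. Finally, the search tree is run on the kernel.

Our proof needs neither $\mathcal H$ nor a search tree, and it quotes no result from these papers. The fixed-parameter algorithm is obtained directly, and the kernel follows by comparing $m$ with $4^k$.

Several ingredients are borrowed. Lemma~\ref{lem:raise} follows terms that are positive at a fixed solution, as the analysis of $\mathcal H$ in \cite{CGJKR} does; a multiplication takes the place of a step of $\mathcal H$. The bound in Lemma~\ref{lem:sumfree} is from \cite{CGJKR}, a similar averaging appears in \cite{KW}, and our proof is the classical Riesz product computation (cf.\ \cite{Rudin}). Theorem~\ref{thm:rank} uses the counting argument in Remark~2 of the arXiv version of \cite{CGJKR}. The list in Lemma~\ref{lem:test} is the powering construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}, one of the small-bias spaces introduced by Naor and Naor \cite{NN}. What is new, as far as we know, is the observation that Lemma~\ref{lem:raise} keeps the number of terms small enough for such a list to solve the problem.

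\vspace{3mm}

\noindent{\bf 1.4 Kernels and Running Times.}
A \emph{kernelization} is a polynomial-time algorithm that turns an instance into an equivalent one, the \emph{kernel}, whose size and parameter are bounded by a function of $k$. If it finds the answer along the way, it outputs the empty system with parameter $0$ (\textsc{Yes}) or $1$ (\textsc{No}). Adding, subtracting or comparing weights counts as one step. No other operation is applied to weights, so counting bit operations only adds a factor polynomial in $\log W$.

\section{Maximum Excess and Riesz Products}\label{sec:excess}

A \emph{polynomial} is a real linear combination of the monomials $x^I$, which multiply by the rule $x^Ix^J=x^{I\triangle J}$. Let $\E g$ denote the average of a polynomial $g$ over $\{-1,1\}^n$. Every monomial other than $1$ has average zero. Hence $\E g$ is the constant term of $g$, and $\E(x^Ig)$ is the coefficient of $x^I$ in $g$.

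The \emph{excess} of $S$ is the polynomial
\[
\varepsilon(x)=\sum_{j=1}^m w_jb_jx^{I_j}.
\]
An assignment $x$ satisfies equations of weight $(W+\varepsilon(x))/2$, so the question is whether $\max\varepsilon\ge 2k$. Since $\E\varepsilon=0$, the answer is \textsc{Yes} for $k=0$. From now on $k\ge1$. Collecting like terms does not change $\varepsilon$, so we also assume that $x^{I_1},\ldots,x^{I_m}$ are distinct. We call them the \emph{monomials of $S$}.

A \emph{Riesz product} is a product of factors of the form $1\pm x^I$; the empty product is $1$. A Riesz product is nonnegative everywhere, and if it has $t$ factors then it has at most $2^t$ terms.

\begin{lemma}\label{lem:raise}
Let $g$ be a polynomial with integer coefficients that is positive at some point. If $\E g\ge 1-t$, where $t$ is a nonnegative integer, then $\E(Pg)\ge1$ for some Riesz product $P$ with at most $t$ factors.
\end{lemma}

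\begin{proof}
Fix a point $y$ with $g(y)>0$. If $\E g\le0$, then some nonconstant term $cx^I$ of $g$ is positive at $y$, that is, $cy^I\ge1$. Replace $g$ by $(1+y^Ix^I)g$. The coefficients remain integers, the value at $y$ doubles, and the constant term grows by $cy^I\ge1$. After at most $t$ such replacements the constant term is at least~$1$.\qed
\end{proof}

Following \cite{CFG}, call a set of monomials of $S$ \emph{sum-free} if no product of two or more of its members equals $1$ or a monomial of $S$.

\begin{lemma}\label{lem:sumfree}
If $J\subseteq[m]$ and $\{x^{I_j}:j\in J\}$ is sum-free, then $\max\varepsilon\ge\sum_{j\in J}w_j$.
\end{lemma}

\begin{proof}
Expand the Riesz product
\[
P=\prod_{j\in J}(1+b_jx^{I_j})=1+\sum_{j\in J}b_jx^{I_j}+R.
\]
By assumption, $R$ contains no constant term and no monomial of $S$. So $\E P=1$ and $\E(P\varepsilon)=\sum_{j\in J}w_j$. As $P\ge0$, we have $\E(P\varepsilon)\le\E P\cdot\max\varepsilon=\max\varepsilon$.\qed
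\end{proof}

\section{MaxLin2-AA}\label{sec:main}

The algorithm tries the points of the following list.

\begin{lemma}\label{lem:test}
Given positive integers $n$ and $s$, we can list at most $(2ns)^2$ points of $\{-1,1\}^n$, in time $s^2(n+\log s)^{O(1)}$, so that every polynomial $h$ with at most $s$ terms and with $\E h>0$ is positive at a listed point.
\end{lemma}

\begin{proof}
Let $q=2^\ell$ satisfy $ns<q\le2ns$. Represent the field $\F_q$ as $\F_2^\ell$ by means of an irreducible polynomial of degree $\ell$, found by trial division in time $q^2\ell^{O(1)}$. Write $\langle\cdot,\cdot\rangle$ for the dot product on $\F_2^\ell$. For all $a,b\in\F_q$, list the point $x(a,b)$ with coordinates $(-1)^{\langle a^i,b\rangle}$, $i\in[n]$. Then
\[
x(a,b)^I=(-1)^{\langle p_I(a),b\rangle},\qquad\mbox{where } p_I(a)=\sum_{i\in I}a^i.
\]
For $I\ne\emptyset$, the univariate polynomial $p_I$ has at most $n$ roots. Since $q>ns$, some $a$ satisfies $p_I(a)\neq0$ for every nonconstant monomial $x^I$ of $h$. For this $a$, each of these monomials has average zero over $b\in\F_q$. So the average of $h(x(a,b))$ over $b$ is $\E h>0$.\qed
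\end{proof}

\begin{theorem}\label{thm:alg}
In time $16^k(knm)^{O(1)}$ we can find an assignment with excess at least $2k$ or decide that there is none.
\end{theorem}

\begin{proof}
Evaluate $\varepsilon$ at all points listed by Lemma~\ref{lem:test} for $s=4^k(m+1)$. This takes the stated time. We claim that if $\max\varepsilon\ge2k$, then some listed point has excess at least $2k$.

The polynomial $g=\varepsilon-2k+1$ has integer coefficients, at most $m+1$ terms and constant term $1-2k$. It is positive exactly where $\varepsilon\ge2k$. By Lemma~\ref{lem:raise}, there is a Riesz product $P$ with at most $2k$ factors such that $\E(Pg)>0$. The polynomial $Pg$ has at most $s$ terms, so it is positive at a listed point. As $P\ge0$, so is $g$.\qed
\end{proof}

Note that the algorithm never computes $P$. We now turn to the kernel. Let $A$ be the $m\times n$ matrix over $\F_2$ whose $j$th row is the incidence vector of $I_j$. Multiplying monomials corresponds to adding rows, so the monomials of $S$ have exactly $2^{\rank A}$ distinct products, counting the empty one.

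\begin{theorem}\label{thm:rank}
If $\max\varepsilon<2k$, then all weights are less than $2k$ and
\[
2^{\rank A}\le(m+1)^{2k-1}.
\]
\end{theorem}

\begin{proof}
A single monomial of $S$ forms a sum-free set, so Lemma~\ref{lem:sumfree} bounds the weights. Now take any product of monomials of $S$ and write it with as few such factors as possible. No two or more of the factors multiply to $1$ or to a monomial of $S$, or the expression could be shortened. Thus the factors are distinct and form a sum-free set. By Lemma~\ref{lem:sumfree}, there are at most $2k-1$ of them. So each of the $2^{\rank A}$ products can be written with exactly $2k-1$ factors from $\{1,x^{I_1},\ldots,x^{I_m}\}$.\qed
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{MaxLin2-AA}[$k$] has a kernel with at most $2k(2k-1)$ variables and fewer than $4^k$ equations, each of weight less than $2k$.
\end{theorem}

\begin{proof}
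If $m\ge4^k$, then Theorem~\ref{thm:alg} solves the instance in polynomial time. Otherwise $m+1\le2^{2k}$, and by Theorem~\ref{thm:rank} the answer is \textsc{Yes} unless all weights are less than $2k$ and $\rank A\le2k(2k-1)$.

In the remaining case, as in \cite{GKSY}, choose $\rank A$ columns of $A$ that span its column space, and delete all other variables from the equations. No left-hand side becomes empty, because a row that vanishes on these columns is zero. If $x_i=(-1)^{z_i}$ with $z\in\F_2^n$, then the $j$th left-hand side equals $(-1)^{(Az)_j}$. The set of vectors $Az$ is the column space, which has not changed, so neither has the maximum excess. The new system is the required kernel.\qed
\end{proof}

\begin{remark}\label{rem:random}
Lemma~\ref{lem:raise} also shows that solutions are plentiful as soon as one exists. In the proof of Theorem~\ref{thm:alg} we have $0\le P\le4^k$ and $g\le W$, so $1\le\E(Pg)\le4^kW\Pr[g>0]$. Thus, on a \textsc{Yes}-instance, a uniformly random assignment succeeds with probability at least $1/(4^kW)$. The base $4$ cannot be lowered, as the unit-weight system $x_i=1$, $i\in[2k]$, shows.
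\end{remark}

\section{Max-$r$-Lin2-AA}\label{sec:r}

Theorem~4 of \cite{CFG} treats systems in which every equation has at most $r$ variables. It is the source of the kernel with $(2k-1)r$ variables and of the other applications in that paper. It too can be proved without Algorithm $\mathcal H$. The construction of the sum-free set below is the one in \cite{CFG}, and only its use is different.

\begin{theorem}\label{thm:r}
Suppose that the left-hand sides of $S$ are distinct, each has at most $r$ variables, and $\rank A=n\ge(k-1)r+1$. Then in time $m^{O(1)}$ we can find an assignment with excess at least $k\min_jw_j$.
\end{theorem}

\begin{proof}
Write $x_1x_2\cdots x_n$ as a product of monomials of $S$ whose rows in $A$ are linearly independent. While some monomial of $S$ is a product of two or more of the factors, replace those factors by it. Gaussian elimination finds such replacements, and each of them preserves independence and shortens the product. So after fewer than $n$ rounds the factors form a sum-free set $\{x^{I_j}:j\in J\}$. Every variable occurs in some factor, whence $|J|\ge n/r>k-1$.

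The product $P$ in the proof of Lemma~\ref{lem:sumfree} is a positive multiple of the indicator function of the set $L$ of solutions to the equations indexed by $J$. That proof therefore shows that the average of $\varepsilon$ on $L$ is $\sum_{j\in J}w_j\ge k\min_jw_j$. Fix the variables one at a time, keeping the set of remaining solutions nonempty and not decreasing the average of $\varepsilon$ on it. These averages are easy to compute: on the solution set of a consistent linear system, a monomial is either constant or has average zero, and Gaussian elimination gives its average. The resulting assignment is as required.\qed
\end{proof}

\section{Open Problems}\label{sec:open}

The kernel of Theorem~\ref{thm:main} may have exponentially many equations. The question from \cite{CFG} whether there is a kernel of polynomial size is not resolved here.

Is there a deterministic kernelization with $O(k)$ variables? A better analysis of ours will not give one. Take disjoint sets $N_1,\ldots,N_{2k-1}\subseteq[n]$ of size $k$ and, as in an example from \cite{CFG}, let
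\[
\varepsilon=\sum_{t=1}^{2k-1}\Bigl(1-\prod_{i\in N_t}(1+x_i)\Bigr).
\]
This is the excess of a \textsc{No}-instance with unit weights, fewer than $4^k$ equations and rank $k(2k-1)$, so our kernel keeps $k(2k-1)$ variables.

Finally, can a deterministic algorithm match the factor $4^k$ in Remark~\ref{rem:random}?

\end{document}
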